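\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\proofbegin}{\noindent{\it Proof.\,\,}}
\newcommand{\proofend}{\hfill$\Box$\bigskip}
\newcommand{\proofendcontinue}{\hfill$\bigtriangledown$\bigskip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\res}{Res}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\title[Admissible pairs for the defocusing NLS equation]{The defocusing nonlinear Schr\"odinger equation with $t$-periodic data: Characterization of the admissible pairs}
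\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
We determine which pairs of smooth periodic functions are asymptotically admissible for the defocusing nonlinear Schr\"odinger (NLS) equation on the half-line, that is, which pairs are approached at the rate $O(t^{-7/2})$ by the Dirichlet and Neumann values of a spatially decaying solution. The necessary and sufficient condition involves only one Floquet eigenvector of the pair, and it is the same for every rate $O(t^{-p})$ with $p>2$. We also characterize and parametrize the pairs which are attained exactly. This removes the finiteness and smallness assumptions from a theorem of Lenells and gives exact solutions with infinitely many poles. As an application, we find all asymptotically admissible single exponentials.
\end{abstract}

\maketitle

\noindent
{\small{\sc AMS Subject Classification (2020)}: 35Q55, 37K15.}

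\noindent
{\small{\sc Keywords}: Initial-boundary value problem, time-periodic data, Weyl function, $\dbar$-problem.}

\section{Introduction}
A medium which is driven periodically at one end is expected to settle into a periodic regime near that end. For an integrable equation, this regime has to be identified before the unified transform of Fokas \cite{F1997, FIS2005} can produce long-time asymptotics. The reason is that the transform takes both the Dirichlet and the Neumann value as input, whereas only one of them can be prescribed.

We study this question for the defocusing NLS equation
\begin{align}\label{nls}
iu_t + u_{xx} - 2|u|^2u = 0, \qquad x \geq 0, \quad t \geq 0.
\end{align}
A pair of periodic functions $\{g_0^b, g_1^b\}$ is {\it asymptotically admissible} if some solution which decays as $x \to \infty$ satisfies
\begin{align}\label{rate}
u(0,t) - g_0^b(t) = O(t^{-p}), \qquad u_x(0,t) - g_1^b(t) = O(t^{-p}), \qquad t \to \infty,
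\end{align}
with $p = 7/2$; this is the definition of Lenells and Fokas \cite{LF}. The pair is {\it eventually admissible} if the two differences can be made to vanish for large $t$.

In \cite{L}, Lenells named the characterization of the asymptotically admissible pairs as the goal, and treated the eventually admissible ones as a first step. He found necessary conditions on a spectral function $Q^b$ attached to the pair. He proved that they are sufficient if two further spectral functions have finitely many poles and one of them has small residues.

Less is known about asymptotic admissibility. A necessary condition for general periodic pairs is given in \cite{LF}. For the single exponentials $\{\alpha e^{i\omega t}, ce^{i\omega t}\}$, the focusing problem was solved by Boutet de Monvel, Kotlyarov, and Shepelsky \cite{BKS2009}. In the defocusing case, Lenells \cite{Ladm} showed that the admissible triples $(\alpha,\omega,c)$ lie in five families, and left open which of these occur. For one family, that of plane waves, Fromm \cite{Fromm} constructed solutions in a sector next to the boundary with error $O(t^{-1}\log t)$. Fromm, Lenells, and Quirchmayr \cite{FLQ} then obtained solutions in the whole quarter plane with error $O(t^{-1/2})$. To our knowledge, these are the strongest existence results available.

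Our main result (Theorem \ref{mainth}) characterizes both kinds of admissibility for all smooth periodic pairs. A pair is eventually admissible if and only if $Q^b$ is analytic in the upper half-plane and $|Q^b|<1$ in its closure. It is asymptotically admissible if and only if the same holds, except that $|Q^b|=1$ is allowed at real points outside the closure of the region where the corresponding Floquet solution decays. No restriction is placed on the size of the pair or on the number of poles and spectral gaps. Theorem \ref{exactth} lists all eventually admissible pairs together with their solutions. Theorem \ref{expth} answers the question of \cite{Ladm}: the admissible triples are those with
$$\omega > 0, \quad c = -\alpha\sqrt{\omega + \alpha^2}, \qquad \text{or} \qquad \omega < -3\alpha^2, \quad c = i\alpha\sqrt{-\omega - 2\alpha^2}.$$

We work in the Floquet framework of \cite{LF, L}, but in place of the Riemann--Hilbert problem of \cite{L} we follow the Weyl function of $u(\cdot,t)$. This function evolves by M\"obius transformations, a fact exploited by Sakhnovich \cite{S}. A winding number argument shows that the evolution creates no poles, and this replaces the smallness assumption. When $|Q^b| = 1$ somewhere on the real line, we modify $Q^b$ non-analytically and restore analyticity by a dressing transformation which tends rapidly to the identity. The dressing method is due to Zakharov and Shabat \cite{ZS}; see \cite{BC} for its $\dbar$ version. The use of non-analytic extensions in asymptotic analysis comes from McLaughlin and Miller \cite{MM}. Our modification vanishes near the stationary point of the phase, in line with Fromm's observation \cite{Fromm} that a zero of the reflection coefficient at that point improves the convergence.

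\section{Main results}\label{mainsec}

\begin{definition}\label{soldef}
A {\it solution in the quarter plane} is a smooth function $u:[0,\infty)^2 \to \C$ which satisfies (\ref{nls}), such that $u(\cdot,t)$ lies in the Schwartz class $\mathcal{S} = \mathcal{S}([0,\infty))$ for each $t$, and such that $u$ and $u_x$ are bounded on each strip $[0,\infty) \times [0,T]$.
\end{definition}

\begin{definition}
A pair $\{g_0^b, g_1^b\}$ is {\it asymptotically admissible} if (\ref{rate}) holds with $p = 7/2$ for some solution $u$ in the quarter plane. It is {\it eventually admissible} if, for some such $u$ and some $t_0 \geq 0$,
\begin{align}\label{exact}
u(0,t) = g_0^b(t), \qquad u_x(0,t) = g_1^b(t), \qquad t \geq t_0,
\end{align}
and {\it admissible} if we can take $t_0 = 0$.
\end{definition}

Let $\sigma_1, \sigma_3$ be the usual Pauli matrices and let $\C_+$ be the open upper half-plane. Set
\begin{align}\label{Ldef}
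L[g_0,g_1] = \begin{pmatrix} -i(2k^2 + |g_0|^2) & 2kg_0 + ig_1 \\ 2k\bar g_0 - i\bar g_1 & i(2k^2 + |g_0|^2) \end{pmatrix}.
\end{align}
Equation (\ref{nls}) is the compatibility condition of the Lax pair
\begin{align}\label{lax}
\phi_x = \begin{pmatrix} -ik & u \\ \bar u & ik \end{pmatrix}\phi, \qquad \phi_t = L[u,u_x]\phi.
\end{align}

Let $g_0^b, g_1^b$ be smooth and of period $\tau > 0$, and write $L^b = L[g_0^b,g_1^b]$. As in \cite{LF, L}, let $\psi(t,k)$ solve $\psi_t = L^b\psi$ with $\psi(0,k) = I$, and define
$$Z(k) = \psi(\tau,k), \qquad G = (\tr Z)^2 - 4, \qquad Q^b = -\frac{2Z_{12}}{Z_{11} - Z_{22} - \sqrt{G}}.$$
At first we regard $Q^b$ as a function on a sector $\Sigma = \{|k| > R_*, \ \pi/8 < \arg k < 3\pi/8\}$ with $R_*$ large, where the root is fixed by $\sqrt{G} = 2i\sin(2k^2\tau)(1 + o(1))$. The vector $(Q^b,1)^T$ is an eigenvector of $Z$ with eigenvalue
$$\lambda = Z_{21}Q^b + Z_{22}.$$
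Our first condition is the following.
\begin{enumerate}
\item[(B1)] $Q^b$ extends analytically to $\C_+$, and $|Q^b| \leq 1$ there.
\end{enumerate}
If (B1) holds, then $Q^b$ is continuous up to $\R$ (Lemma \ref{reallemma}), and we put
$$D_1 = \{k \in \C_+ : |\lambda(k)| < 1\}, \qquad D_2 = \{k \in \C_+ : |\lambda(k)| > 1\}.$$
The other two conditions are:
\begin{enumerate}
\item[(B2)] $|Q^b(k)| < 1$ for all $k \in \R \cap \bar D_1$.
\item[(B3)] $|Q^b(k)| < 1$ for all $k \in \R$.
\end{enumerate}

\begin{theorem}\label{mainth}
A pair $\{g_0^b, g_1^b\}$ of smooth $\tau$-periodic functions is asymptotically admissible if and only if {\upshape (B1)} and {\upshape (B2)} hold. It is eventually admissible if and only if {\upshape (B1)} and {\upshape (B3)} hold. More precisely:

$(a)$ If a solution in the quarter plane satisfies (\ref{rate}) for some $p > 2$, then {\upshape (B1)} and {\upshape (B2)} hold. If it satisfies (\ref{exact}), then {\upshape (B3)} holds as well.

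$(b)$ If {\upshape (B1)} and {\upshape (B2)} hold, then there is a solution $u \in C^\infty([0,\infty);\mathcal{S})$ which satisfies (\ref{rate}) for every $p$ and has $\|u(\cdot,t)\|_{L^1} = O(t)$. If {\upshape (B1)} and {\upshape (B3)} hold, then exactly one solution satisfies (\ref{exact}) with $t_0 = 0$, and it is $\tau$-periodic in $t$.
\end{theorem}

Theorem \ref{mainth} is proved in Section \ref{proof1sec}.

Given a function $F(y,t)$, we define the Hankel operator $H_{x,t}$ on $L^2(0,\infty)$ by
\begin{align}\label{Hdef}
(H_{x,t}f)(y) = \int_0^\infty F(x+y+z,t)f(z)\,dz.
\end{align}

\begin{theorem}[Exact solutions]\label{exactth}
Let $\omega = 2\pi/\tau$. Let $\mathcal{M}$ be the set of rapidly decreasing complex sequences $\{c_n\}_1^\infty$ for which the function
\begin{align}\label{Fsum}
F(y,t) = \sum_{n=1}^\infty c_n e^{-\sqrt{n\omega}\,y - in\omega t}
\end{align}
gives $\|H_{0,t}\| < 1$ for $0 \leq t \leq \tau$. For each sequence in $\mathcal{M}$,
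\begin{align}\label{uformula}
u(x,t) = -\Big((I - H_{x,t}^*H_{x,t})^{-1}\overline{F(x+\cdot\,,t)}\Big)(0)
\end{align}
is a solution in the quarter plane. The map $\{c_n\} \mapsto \{u(0,\cdot), u_x(0,\cdot)\}$ is a bijection from $\mathcal{M}$ onto the set of eventually admissible smooth $\tau$-periodic pairs. Its inverse is given by
\begin{align}\label{cndef}
c_n = 2i \res_{k = i\sqrt{n\omega}/2} \frac{P^b(k)}{a_0(k)^2},
\end{align}
where
$$P^b(k) = -\frac{Z_{21}(k)}{2i\sin(2k^2\tau)}, \qquad a_0(k) = \exp\bigg(-\frac{1}{2\pi i}\int_\R \frac{\log(1 - |Q^b(s)|^2)}{s-k}\,ds\bigg).$$
\end{theorem}

\begin{theorem}[Single exponentials]\label{expth}
Let $\alpha > 0$, $\omega \in \R$, and $c \in \C$. The pair $\{\alpha e^{i\omega t}, ce^{i\omega t}\}$ is asymptotically admissible if and only if
\begin{align}\label{family1}
\omega > 0 \quad \text{and} \quad c = -\alpha\sqrt{\omega + \alpha^2},
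\end{align}
or
\begin{align}\label{family2}
\omega < -3\alpha^2 \quad \text{and} \quad c = i\alpha\sqrt{-\omega - 2\alpha^2}.
\end{align}
\end{theorem}

Theorems \ref{exactth} and \ref{expth} are proved in Sections \ref{proof2sec} and \ref{proof3sec}.

\begin{remark}
The necessary conditions (A1)--(A3) of \cite{L} say that $Q^b$ is analytic in $\C_+$, is smooth up to $\R$, has an asymptotic expansion in negative powers of $k$, and satisfies $\sup_\R|Q^b| < 1$. By the maximum principle they imply (B1) and (B3). Hence they are sufficient by themselves.
\end{remark}

\begin{remark}
The boundedness on strips in Definition \ref{soldef} serves only to show that the $t$-part of (\ref{lax}) preserves the decaying solution of the $x$-part. This property is taken for granted in \cite{LF, L}. The bound $\|u(\cdot,t)\|_{L^1} = O(t)$, which is part of the definition in \cite{L}, is not needed in $(a)$, and the solutions in $(b)$ satisfy it.
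\end{remark}

\begin{remark}
Condition (B2) plays the role of a radiation condition; for linear equations, see \cite{MMH}. The proof of $(a)$ shows that (B1) is necessary even if the errors in (\ref{rate}) are merely $o(1)$. We do not claim that (B2) is necessary when $p \leq 2$.
\end{remark}

\section{Proof of Theorem \ref{mainth}}\label{proof1sec}

\subsection{Preliminaries}
Let $e_1, e_2$ be the standard basis of $\C^2$. For a vector $\xi \in \C^2$ and a matrix function $M(k)$, we write
$$[\xi] = |\xi_2|^2 - |\xi_1|^2, \qquad M\langle Q\rangle = \frac{M_{11}Q + M_{12}}{M_{21}Q + M_{22}}, \qquad M^\#(k) = \sigma_1\overline{M(\bar k)}\sigma_1.$$
If $M = M^\#$ and $\det M = 1$, then $[M(k)\xi] = [\xi]$ for real $k$. This applies to the transfer matrices of $\phi_t = L\phi$ for every $L = L[g_0,g_1]$, and so to $\psi$ and $Z$.

If $\phi_t = L\phi$, then $Q = \phi_1/\phi_2$ solves the Riccati equation
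\begin{align}\label{riccati}
Q_t = 2kg_0 + ig_1 - 2i(2k^2 + |g_0|^2)Q - (2k\bar g_0 - i\bar g_1)Q^2.
\end{align}
Equation (\ref{riccati}) has a unique formal solution $\sum_{j \geq 1} q_j(t)k^{-j}$. The $q_j$ are polynomials in $g_0$, $g_1$, their conjugates, and their derivatives, and
\begin{align}\label{q12}
q_1 = \frac{g_0}{2i}, \qquad q_2 = \frac{g_1}{4}.
\end{align}
We denote by $q(t,k)$ the formal solution for the pair $\{g_0^b, g_1^b\}$; its coefficients are $\tau$-periodic. The symbol $\sim$ indicates an asymptotic expansion to all orders in $1/k$. Estimates as $k \to \infty$ are uniform for $t$ in bounded subsets of $[0,\infty)$.

\subsubsection{The $t$-part}
Let $\zeta = 2k^2\tau$ and define $R_n > 0$ by $2R_n^2\tau = (n + \frac12)\pi$. For $0 < \epsilon \leq 1$, let
$$\mathcal{U}_\epsilon = \{k \in \C : |k| > R_{n(\epsilon)}, \ \dist(\zeta,\pi\Z) > \epsilon\},$$
where $n(\epsilon)$ is large. This set is connected. It contains the circles $|k| = R_n$ for large $n$, as well as all large $k \in \Sigma$. The next lemma extends asymptotic formulas of \cite{LF} to all orders.

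\begin{lemma}\label{asymplemma}
$(i)$ The function $Q^b$ extends analytically to $\mathcal{U}_\epsilon$. Let $\check Q(k) = \overline{Q^b(\bar k)}$. Then $v = (Q^b,1)^T$ and $\check v = (1,\check Q)^T$ are eigenvectors of $Z$ with eigenvalues $\lambda = e^{i\zeta}(1 + O(k^{-1}))$ and $\lambda^{-1}$. As $k \to \infty$ in $\mathcal{U}_\epsilon$,
$$\psi\langle Q^b\rangle \sim q(t,k), \qquad \psi v = e^{2ik^2t}(e_2 + O(k^{-1})), \qquad \psi\check v = e^{-2ik^2t}(e_1 + O(k^{-1})).$$

$(ii)$ For $|\im\zeta| \leq 2$ we have $\psi = e^{-2ik^2t\sigma_3} + O(k^{-1})$. If $f(k) \sim q(0,k)$ on a subset of this region, then $\psi\langle f\rangle \sim q(t,k)$ on that subset.
\end{lemma}
\proofbegin
For $N \geq 2$, let $p_N = \sum_{j \leq N} q_jk^{-j}$, and let $P_N = P_N^\#$ be the matrix with second column $(p_N,1)^T$. The function $p_N$ solves (\ref{riccati}) up to an error $O(k^{1-N})$, and $L^b_{21}p_N + L^b_{22} = 2ik^2 + O(k^{-1})$ by (\ref{q12}). Hence
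$$P_N^{-1}(L^bP_N - \partial_tP_N) = -2ik^2\sigma_3 + \Theta_N + O(k^{1-N}),$$
where $\Theta_N = O(k^{-1})$ is diagonal. By Duhamel's formula and Gronwall's inequality, for $s \leq t$,
\begin{align}\label{diag}
P_N(t)^{-1}\psi(t)\psi(s)^{-1}P_N(s) = e^{-2ik^2(t-s)\sigma_3 + \int_s^t\Theta_N} + O\big(k^{1-N}e^{2(t-s)|\im k^2|}\big).
\end{align}
Taking $s = 0$ gives $(ii)$.

Now apply (\ref{diag}) to the interval $[t,t+\tau]$. The left-hand side becomes $P_N^{-1}\psi Z\psi^{-1}P_N$, evaluated at $t$. Its diagonal entries differ by $2i\sin\zeta + O(k^{-1}e^{|\im\zeta|})$, and its other entries are $O(k^{1-N}e^{|\im\zeta|})$. On $\mathcal{U}_\epsilon$ we have $e^{|\im \zeta|} \leq C_\epsilon|\sin\zeta|$. The matrix therefore has a simple eigenvalue $\lambda = e^{i\zeta} + O(k^{-1}e^{|\im\zeta|})$ with an eigenvector $e_2 + O(k^{1-N})$. It follows that $Q^b$ is analytic in $\mathcal{U}_\epsilon$ and that $\psi\langle Q^b\rangle = p_N + O(k^{1-N})$. Consequently
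$$\partial_t\log(\psi v)_2 = L^b_{21}\psi\langle Q^b\rangle + L^b_{22} = 2ik^2 + O(k^{-1}),$$
which gives the formulas for $\psi v$ and $\lambda$. The statements about $\check v$ follow from $\psi = \psi^\#$.
\proofend

Since $Zv = \lambda v$ and $Z\check v = \lambda^{-1}\check v$, we have
\begin{align}\label{QQd}
Q^b = \frac{Z_{12}}{\lambda - Z_{11}}, \qquad \check Q = -\frac{Z_{21}}{\lambda - Z_{11}}, \qquad d := 1 - Q^b\check Q = \frac{\lambda - \lambda^{-1}}{\lambda - Z_{11}},
\end{align}
and $\lambda - Z_{11} = 2i\sin\zeta\,(1 + O(k^{-1}))$ in $\mathcal{U}_\epsilon$. If (B1) holds, then $\lambda$ is analytic, nonzero, and nonconstant in $\C_+$. Thus $D_2 = \C_+ \setminus \bar D_1$, and (\ref{QQd}) continues $\check Q$ and $d$ meromorphically to $\C_+$.

\begin{lemma}\label{reallemma}
Suppose that {\upshape (B1)} holds.
\begin{enumerate}[$(i)$]
\item Near each $k_0 \in \R$, the functions $\lambda$, $Q^b$, $\check Q$ are convergent power series in $(k-k_0)^{1/2}$. Moreover, $|\check Q| = |Q^b|$ on $\R$. Let
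$$E = \{k \in \R : |Q^b(k)| = 1\}.$$
At each point of $\R \setminus E$, the three functions are analytic, $|\lambda| = 1$, and $\check Q = \overline{Q^b}$.

\item Let $\Pi_\pm = \{\pm\re k \geq R, \ |\im\zeta| \leq 1\}$ with $R$ large. Then $\Pi_+ \cap \C_+ \subset D_1$ and $\Pi_- \cap \C_+ \subset D_2$, and $|\check Q| < 1$ on both of these sets.

\item If $E$ is bounded above and $R$ is large, then $Q^b$ extends analytically to $\Pi_+$ and $Q^b \sim q(0,k)$ there. The same holds in $\Pi_-$ if $E$ is bounded below.

\item If $k_0 \in \R \setminus \bar D_1$, then $d \neq 0$ and $|\arg d| < 2\pi/3$ at all points of $\C_+$ near $k_0$.
\end{enumerate}
\end{lemma}
\proofbegin
$(i)$ The function $2\lambda - \tr Z = \lambda - \lambda^{-1}$ is a square root of the entire function $G$. Hence $\lambda$ is analytic, and $Q^b$ and $\check Q$ are meromorphic, as functions of $(k-k_0)^{1/2}$. On $\R$ we have $Z_{21} = \bar Z_{12}$, so $|\check Q| = |Q^b| \leq 1$ and there are no poles.

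On the open set $\R \setminus E$, the identity $[Zv] = [v] > 0$ gives $|\lambda| = 1$. So $G \leq 0$ there, the zeros of $G$ in this set have even order, and no branching occurs. Finally, $\sigma_1\bar v$ is an eigenvector with eigenvalue $\bar\lambda$ when $k$ is real. Hence
\begin{align}\label{conj}
\check Q(k) = \overline{Q^b(k)} \quad \text{whenever $k \in \R$ and $G(k) < 0$},
\end{align}
and the identity extends to $\R \setminus E$ by continuity.

$(ii)$ We use $\zeta$ as coordinate in $\Pi_\pm$. Lemma \ref{asymplemma}$(ii)$ and Cauchy's estimate give $\partial_\zeta Z = (-i\sigma_3 + O(k^{-1}))Z$. Thus, for a fixed vector $\xi \neq 0$, the derivative of $[Z\xi]$ with respect to $\im\zeta$ equals $-(2 + O(k^{-1}))|Z\xi|^2 < 0$. Also $[Z\xi] = [\xi]$ when $\im\zeta = 0$. If $\xi$ is an eigenvector of $Z(k)$ with eigenvalue $\mu$, we conclude that
\begin{align}\label{monotone}
(|\mu|^2 - 1)\,[\xi]\,\im\zeta < 0, \qquad k \in \Pi_\pm \setminus \R.
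\end{align}
Since $[v] \geq 0$ in $\C_+$, the two inclusions follow. Taking $\mu = \lambda^{-1}$ then gives $|\check Q| < 1$.

$(iii)$ Consider a disk $|\zeta - n\pi| \leq 1/2$ in $\Pi_\pm$ which does not meet $E$, with $n$ large. By Rouch\'e's theorem, $G$ has two zeros in the disk and $Z_{11} - Z_{22}$ has one, counted with multiplicity. The zeros of $G$ are real by (\ref{monotone}). As $G \leq 0$ on the real diameter, they form one double zero $k_*$. Hence $\lambda$ is analytic in the disk, and Rouch\'e's theorem shows that $\lambda - Z_{11}$ also has exactly one zero there.

At $k_*$, the vectors $v$ and $\sigma_1\bar v$ are independent eigenvectors with the same eigenvalue $\pm1$, so $Z(k_*) = \pm I$. Thus the zero of $\lambda - Z_{11}$ is $k_*$, and $Z_{12}(k_*) = 0$. By (\ref{QQd}), $Q^b$ is analytic in the disk. The expansion holds in $\mathcal{U}_{1/4}$, and the maximum principle extends it to the disks.

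$(iv)$ Write $d = C(k-k_0)^\nu(1 + o(1))$, where $C \neq 0$ and $2\nu$ is a nonnegative integer. By $(i)$, $\re d \geq 0$ on $\R$. If $\nu \leq 1/2$, it follows that $\re(Ce^{i\nu\vartheta}) \geq 0$ for $\vartheta = 0$ and $\vartheta = \pi$, and hence for all $\vartheta \in [0,\pi]$. This gives the assertion.

Suppose that $\nu \geq 1$. By (\ref{QQd}), $\lambda(k_0)^2 = 1$ and $\log\lambda^2 = C'(k-k_0)^{\nu'}(1 + o(1))$ with $C' \neq 0$ and $\nu' \geq \nu$. Since $k_0 \notin \bar D_1$, this logarithm has positive real part in an upper half-disk. That forces $\nu' = \nu = 1$ and $C' \in i\R$. Then $G < 0$ on both sides of $k_0$, and (\ref{conj}) gives $d \geq 0$ on both sides. This contradicts $\nu = 1$.
\proofend

\subsubsection{The $x$-part}
We use the following standard facts (see \cite[Part I, Chapter I]{FT} and \cite{FIS2005}). For $u \in \mathcal{S}$ and $\im k \geq 0$, the $x$-part of (\ref{lax}) has a unique solution with $e^{-ikx}\phi \to e_2$ as $x \to \infty$. This {\it Jost solution} has the form
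\begin{align}\label{jost}
\phi(x,k) = e^{ikx}\bigg(e_2 + \int_0^\infty K(x,y)e^{2iky}\,dy\bigg),
\end{align}
where $K = (K_1,K_2)^T$ is smooth and decreases rapidly in $x+y$. The {\it Weyl function} $Q(k) = \phi_1(0,k)/\phi_2(0,k)$ is analytic in $\C_+$, is continuous up to $\R$, and satisfies
\begin{align}\label{weylasymp}
Q(k) = \frac{u(0)}{2ik} + \frac{u'(0)}{4k^2} + O(k^{-3}), \qquad k \to \infty.
\end{align}
Since $\partial_x[\phi] = -2\im k\,|\phi|^2$, we have $|Q(k)| < 1$ for $\im k \geq 0$.

\begin{lemma}\label{volterralemma}
Let $\phi$ and $\tilde\phi$ be the Jost solutions of $u, \tilde u \in \mathcal{S}$. If $\rho \in \mathcal{S}$ and
$$\int_0^\infty (\rho\,\phi_2\tilde\phi_2 - \bar\rho\,\phi_1\tilde\phi_1)\,dx = 0, \qquad k \in \R,$$
then $\rho = 0$. In particular, the Weyl function determines the potential.
\end{lemma}
\proofbegin
By (\ref{jost}), $\phi_j\tilde\phi_j = \delta_{j2}e^{2ikx} + \int_x^\infty N_j(x,y)e^{2iky}dy$, where the $N_j$ are bounded and are integrable in $y$ uniformly in $x$. Fourier inversion gives
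$$\rho(y) + \int_0^y \big(N_2(x,y)\rho(x) - N_1(x,y)\overline{\rho(x)}\big)dx = 0,$$
so $\rho = 0$ by Gronwall's inequality. For the last assertion take $\rho = u - \tilde u$. The integrand in the lemma is then $\partial_x\det(\phi,\tilde\phi)$.
\proofend

The next lemma is the classical Marchenko construction, cf.\ \cite{ZS}. We include a proof of the version that we need.

\begin{lemma}\label{marchenkolemma}
Let $t \mapsto F(\cdot,t)$ belong to $C^\infty([0,\infty);\mathcal{S})$, and suppose that $\|H_{0,t}\| < 1$ for all $t$. For all $x,t \geq 0$, the system
\begin{align}\label{marchenko}
\bar K_1 = F(x+\cdot\,,t) + H_{x,t}K_2, \qquad \bar K_2 = H_{x,t}K_1
\end{align}
has a unique solution in $L^2(0,\infty)^2$. The function $u = -K_1|_{y=0}$ is given by (\ref{uformula}) and lies in $C^\infty([0,\infty);\mathcal{S})$. Its Jost solution is (\ref{jost}). If $F_t = -iF_{yy}$, then $u$ solves (\ref{nls}).
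\end{lemma}
\proofbegin
The operator $H = H_{x,t}$ is $H_{0,t}$ followed by a shift, so $\|H\| \leq \|H_{0,t}\| < 1$. This gives unique solvability and (\ref{uformula}). It also shows that $K$ is a smooth $L^2$-valued function of $(x,t)$ whose derivatives are bounded on strips $0 \leq t \leq T$. Inserting this in the right-hand sides of (\ref{marchenko}), we see that $K$ is smooth in $(x,y,t)$, and that all its derivatives decrease rapidly in $x+y$, locally uniformly in $t$.

Integration by parts gives $(\partial_xH)f = -F(x+\cdot\,,t)f(0) - Hf'$. Differentiating (\ref{marchenko}) and using this identity, we find that
$$X_1 = K_{1x} - K_{1y} - uK_2, \qquad X_2 = K_{2x} - \bar uK_1$$
satisfy $\bar X_1 = HX_2$ and $\bar X_2 = HX_1$. Hence $X_1 = X_2 = 0$, which says that (\ref{jost}) solves the $x$-part.

Suppose that $F_t = -iF_{yy}$, and let
$$T_1 = K_{1t} - iK_{1xx} + 2i|u|^2K_1, \qquad T_2 = K_{2t} - iK_{2xx} + 2i\bar u_xK_1.$$
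The same identity, together with $X_1 = X_2 = 0$, yields
\begin{align*}
\bar T_1 &= H\big(K_{2t} + iK_{2xx} - 2i\bar u(K_{1y} + uK_2)\big) = HT_2, \\
\bar T_2 &= H\big(K_{1t} + iK_{1xx} - 2i(K_{1xy} + u_xK_2)\big) = HT_1.
\end{align*}
So $T_1 = 0$. At $y = 0$ this is (\ref{nls}).
\proofend

Let $\mathcal{A}$ be the set of smooth functions $f(t,k)$ on $[0,\infty) \times \R$ with the following two properties, both locally uniform in $t$. First, each derivative of $f$ grows at most polynomially in $k$. Second, $f \sim \sum_{j \geq 1} f_j(t)k^{-j}$ as $k \to \pm\infty$, with the same smooth coefficients at both ends. Then $f \in \mathcal{A}$ if and only if
\begin{align}\label{Afourier}
f(t,k) = \int_0^\infty F_+(y,t)e^{2iky}dy + \int_0^\infty F_-(y,t)e^{-2iky}dy, \qquad F_\pm \in C^\infty([0,\infty);\mathcal{S}).
\end{align}
One direction follows by integration by parts. For the other, Borel's lemma \cite[Theorem 1.2.6]{H} provides a smooth $F_+$, vanishing for $y \geq 1$, whose transform has the same expansion as $f$. The difference decreases rapidly and has polynomially bounded derivatives. By the inequality $\|\nabla h\|_\infty^2 \leq C\|h\|_\infty\|h\|_{C^2}$ on unit squares, all its derivatives decrease rapidly, and (\ref{Afourier}) follows.

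We write $\mathcal{P}_+f$ for the first term in (\ref{Afourier}), and $\mathcal{H}^2$ for the Hardy space of $\C_+$.

\begin{proposition}\label{reconstruction}
Let $g_0, g_1$ be smooth on $[0,\infty)$. Suppose that $Q \in \mathcal{A}$ solves (\ref{riccati}), that $|Q| < 1$ on $[0,\infty) \times \R$, and that $Q(t,\cdot) \in \mathcal{H}^2$ for each $t$. Then there is a solution $u \in C^\infty([0,\infty);\mathcal{S})$ of (\ref{nls}) with Weyl function $Q(t,\cdot)$, and $u(0,t) = g_0(t)$, $u_x(0,t) = g_1(t)$.
\end{proposition}
\proofbegin
As in \cite{L}, we factor $Q = b/a$, where
\begin{align}\label{abr}
a = \exp\big(-\mathcal{P}_+\log(1 - |Q|^2)\big), \qquad b = aQ, \qquad \text{and we set} \quad r = \bar b/a.
\end{align}
The functions $a^{\pm1} - 1$ and $b$ lie in $\mathcal{A}$ and in $\mathcal{H}^2$, and $|a|^2 - |b|^2 = 1$ on $\R$. Also $r \in \mathcal{A}$ and $|r| = |Q|$. Write $r = \int_\R F(y,t)e^{-2iky}dy$. By Plancherel's theorem, $\|H_{0,t}\| \leq \sup_k|r(t,k)| < 1$. Lemma \ref{marchenkolemma} thus gives a potential $u \in C^\infty([0,\infty);\mathcal{S})$ with Jost solution $\phi$.

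Compare the coefficients of $e^{-2iky}$, $y > 0$, in the identities
$$\bar b = ra, \qquad \bar a - 1 = rb + (a^{-1} - 1).$$
We find that the Fourier kernels of $b$ and $a - 1$ solve (\ref{marchenko}) at $x = 0$. Hence $\phi = (b,a)^T$ at $x = 0$, and $Q(t,\cdot)$ is the Weyl function of $u(\cdot,t)$. The expansion of $Q$ solves (\ref{riccati}) formally, so (\ref{q12}) and (\ref{weylasymp}) give the boundary values.

Let $\rho = u_t - iu_{xx} + 2i|u|^2u$ and $\eta = \phi_t - L[u,u_x]\phi$. If $X$ is the matrix in the $x$-part and $L = L[u,u_x]$, then
$$X_t - L_x + XL - LX = \begin{pmatrix} 0 & \rho \\ \bar\rho & 0 \end{pmatrix}, \qquad \text{and so} \qquad \partial_x\det(\eta,\phi) = \rho\phi_2^2 - \bar\rho\phi_1^2.$$
For real $k$, the function $\det(\eta,\phi)$ tends to zero as $x \to \infty$. It vanishes at $x = 0$ by (\ref{riccati}). Lemma \ref{volterralemma} gives $\rho = 0$.
\proofend

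\subsection{Proof of $(a)$}
Let $u$ satisfy (\ref{rate}) with $p > 2$, and let $Q(t,k)$ be the Weyl function of $u(\cdot,t)$. For $k \in \C_+$, consider the joint solution of (\ref{lax}) which equals the Jost solution at $t = 0$. Since $u$ and $u_x$ are bounded on strips, it decays as $x \to \infty$ for each $t$. It is therefore a multiple of the Jost solution at time $t$. Hence, as in \cite{S},
\begin{align}\label{evolution}
Q(t,k) = \Psi(t,k)\langle Q(0,k)\rangle, \qquad \im k \geq 0,
\end{align}
where $\Psi_t = L[u(0,t),u_x(0,t)]\Psi$ and $\Psi(0,k) = I$.

Let $Q_n = Q(n\tau,\cdot)$ and $Z_n = \Psi((n+1)\tau)\Psi(n\tau)^{-1}$. Then $Q_{n+1} = Z_n\langle Q_n\rangle$. Moreover, $\Delta_n := Z_n - Z = O(n^{-p})$ locally uniformly in $k$.

By Montel's theorem, every subsequence of $\{Q_n\}$ has a further subsequence which converges locally uniformly in $\C_+$. Let $Q_\infty$ be such a limit. Since $Z_n \to Z$, we have $|Z^l\langle Q_\infty\rangle| \leq 1$ for all $l \geq 0$. For large $k \in \Sigma$, Lemma \ref{asymplemma} gives $|\lambda| < 1$ and $|\check Q| < 1$. So the iterates under $Z(k)$ of any point other than $Q^b(k)$ converge to $1/\check Q(k)$, which lies outside the closed unit disk. Hence $Q_\infty = Q^b$ for such $k$. This proves (B1), and shows that $Q_n \to Q^b$ in $\C_+$.

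If (\ref{exact}) holds and $n\tau \geq t_0$, the same argument applies to $Q_n$ in place of $Q_\infty$. Thus $Q^b = Q_n$, and (B3) follows.

To prove (B2), we use a discrete version of the eigenfunction normalized at $t = \infty$ in \cite{LF}. Let $k_0 \in \R \cap \bar D_1$ and $B = \bar D_1 \cap \{|k - k_0| \leq 1\}$. On $B$, the matrix $\lambda Z^{-1}$ is bounded and has the eigenvalues $1$ and $\lambda^2$, with $|\lambda| \leq 1$. Unitary triangularization gives $|(\lambda Z^{-1})^j| \leq C(1+j)$. Since $p > 2$, the equation
$$v_n = v - \sum_{j \geq n}(\lambda Z^{-1})^{j-n}Z^{-1}\Delta_jv_j, \qquad n \geq n_0,$$
can be solved by contraction if $n_0$ is large. The $v_n$ are continuous on $B$ and converge uniformly to $v$, and $Z_nv_n = \lambda v_{n+1}$.

Let $\xi_n = (Q_n,1)^T$. Then $Z_n\xi_n = \lambda_n\xi_{n+1}$, where $\lambda_n = (Z_n)_{21}Q_n + (Z_n)_{22} \to \lambda$ in $\C_+$. Since $\det Z_n = 1$,
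$$\det(v_n,\xi_n) = \lambda\lambda_n\det(v_{n+1},\xi_{n+1}).$$
These determinants are bounded in $n$. So they vanish on $D_1 \cap B$, where $|\lambda| < 1$, and by continuity at $k_0$. As $|Q_n(k_0)| < 1$, it follows that $[v_n(k_0)] > 0$ for large $n$. At $k_0$ we also have $[v_n] = |\lambda|^2[v_{n+1}] \leq [v_{n+1}]$. Therefore $1 - |Q^b(k_0)|^2 = \lim\,[v_n(k_0)] > 0$, which is (B2).
\proofend

\subsection{Proof of $(b)$}
Assume (B1) and (B2), so that $E \cap \bar D_1 = \emptyset$. We construct a function $Q$ to which Proposition \ref{reconstruction} applies. The construction is divided into claims. We write $\dbar = \partial/\partial\bar k$.

\medskip\noindent
{\bf Claim 1.} There is a smooth function $\tilde Q$ on $\bar\C_+$ with the following properties:
\begin{enumerate}[$(i)$]
\item $|\tilde Q| < 1$ on $\R$, and the derivatives of $\tilde Q|_\R$ grow at most polynomially.

\item $\psi\langle\tilde Q\rangle \sim q(t,k)$ as $k \to \infty$ along $\R$ or along the semicircles $|k| = R_n$.

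\item $\dbar\tilde Q = -\gamma\,(1 - \check Q\tilde Q)^2$, where $\gamma$ is a Schwartz function on $\bar\C_+$ which vanishes to infinite order on $\R$.

\item On $\supp\gamma$ we have $|\im\zeta| \leq 1$ and $\log|\lambda| \geq \kappa\im k$ for some $\kappa > 0$. On the same set, $\check Q$ is analytic and bounded, and its derivatives grow at most polynomially.
\end{enumerate}
If (B3) holds, we can take $\tilde Q = Q^b$ and $\gamma = 0$.

\smallskip
{\it Proof of Claim 1.}
The last sentence follows from Lemma \ref{asymplemma}, Lemma \ref{reallemma}$(i)$ and $(iii)$, and Cauchy's estimates.

In general, we replace $Q^b$ near $E$ by a smaller function with the same expansion. By Borel's lemma, there is an $f \in C_c^\infty([0,\infty))$ such that the entire function
$$Q^\circ(k) = \int_0^\infty f(y)e^{2iky}\,dy$$
satisfies $Q^\circ \sim q(0,k)$ in $\bar\C_+$. Cutting $f$ off close to $y = 0$, we arrange that $|Q^\circ| \leq 1/2$ in $\bar\C_+$.

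By Lemma \ref{reallemma}$(ii)$, $[R,\infty) \subset \R \cap \bar D_1 \subset [-R,\infty)$. In particular, $E$ is bounded above. Choose a smooth $\chi_0:\R \to [0,1]$ which equals $1$ near $E \cup (-\infty,-R-1]$ and whose support does not meet $\bar D_1$. Then $S = \supp\chi_0'$ is a compact subset of $\R \setminus E$. Let $\chi_1 \in C^\infty(\C)$ be a Borel sum of the series $\sum_j\chi_0^{(j)}(\re k)(i\im k)^j/j!$, with no cutoff in the term $j = 0$. Thus $\dbar\chi_1$ vanishes to infinite order on $\R$, and $\chi_1(k) = \chi_0(\re k)$ if $k \in \R$ or $\re k \notin S$.

Let $\theta:\R \to [0,1]$ be smooth, supported in $(-1,1)$, and equal to $1$ on $[-\frac12,\frac12]$. For $0 < \delta < 1/(4\tau)$, define
$$\chi(k) = \chi_1(k)\,\theta\big(\delta^{-1}\sqrt{1 + (\re k)^2}\,\im k\big), \qquad \tilde Q = (1-\chi)Q^b + \chi Q^\circ.$$
Since $\chi = 1$ near $E$, the function $\tilde Q$ is smooth on $\bar\C_+$. By convexity, $|\tilde Q| < 1$ on $\R$. On the real line, $\tilde Q = Q^\circ$ near $-\infty$ and $\tilde Q = Q^b$ near $+\infty$. Moreover, $|\im\zeta| \leq 1$ on $\supp\chi$. Hence $(i)$ and $(ii)$ follow from Lemma \ref{asymplemma} and Lemma \ref{reallemma}$(iii)$.

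For small $\delta$ we have $\supp\chi \cap \C_+ \subset D_2$. Let $\Lambda = \supp\dbar\chi \cap \bar\C_+$, so that $\Lambda \cap \R \subset S$. We check that, for small $\delta$, the function $\check Q$ is finite and $1 - \check Q\tilde Q \neq 0$ on $\Lambda$. There are three cases.
\begin{itemize}
\item If $\re k \leq -R-1$, then $|\tilde Q| \leq 1$, and $|\check Q| < 1$ by Lemma \ref{reallemma}$(ii)$.

\item If $\re k \in S$, then $\tilde Q$ is a convex combination of $Q^b$ and $(1-\chi_1)Q^b + \chi_1Q^\circ$. These two functions and $\check Q$ do not depend on $\delta$, and they have modulus less than $1$ near $S$.

\item Otherwise $\chi \in [0,1]$, and $k \in \C_+$ lies within $\delta$ of a fixed compact subset of $\R \setminus \bar D_1$. Here $|\check Q| \leq 3/2$ for small $\delta$, and
$$1 - \check Q\tilde Q = (1-\chi)\,d + \chi\,(1 - \check QQ^\circ).$$
Since $|\check QQ^\circ| \leq 3/4$, we have $|\arg(1 - \check QQ^\circ)| < \pi/3$. By Lemma \ref{reallemma}$(iv)$, $|\arg d| < 2\pi/3$. So the sum does not vanish.
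\end{itemize}
Fix such a $\delta$, and let
$$\gamma = \frac{(Q^b - Q^\circ)\,\dbar\chi}{(1 - \check Q\tilde Q)^2} \quad \text{on } \Lambda, \qquad \gamma = 0 \quad \text{elsewhere}.$$
Then $\gamma$ is smooth, vanishes to infinite order on $\R$, and satisfies the equation in $(iii)$.

For large $k \in \Lambda$, we have $-1 \leq \im\zeta \leq -\tau\delta$. So $\mathcal{U}_{\tau\delta/2} \cap \C_+$ contains a disk about $k$ of radius comparable to $1/|k|$. In that set, $Q^b - Q^\circ$ decreases rapidly, $\check Q \to 0$, and $\log|\lambda| = -\im\zeta + O(k^{-1})$. By Cauchy's estimates, $\gamma$ is a Schwartz function and $(iv)$ holds for large $k$.

Near $S$, the function $\log|\lambda|$ is harmonic, vanishes on $\R$, and is positive above $\R$. Hopf's lemma gives $\log|\lambda| \geq \kappa\im k$ on the part of $\Lambda$ near $S$. The rest of $\Lambda$ is a compact subset of $D_2$.
\proofendcontinue

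Let $J = \left(\begin{smallmatrix} 0 & 1 \\ -1 & 0 \end{smallmatrix}\right)$. Define $w_0 = \gamma\,\check v\check v^TJ$ in $\bar\C_+$, and extend $w_0$ to $\C$ by $w_0 = w_0^\#$. This is a traceless Schwartz function on $\C$. Put $w(t,k) = \psi w_0\psi^{-1}$.

\medskip\noindent
{\bf Claim 2.} There are a multiple $T \geq 0$ of $\tau$ and a smooth matrix function $m(t,k)$, $t \geq T$, $k \in \C$, such that
$$\dbar m = mw, \qquad \det m = 1, \qquad m = m^\#, \qquad |m - I| \leq 1/3,$$
where $|\cdot|$ is the operator norm. Locally uniformly in $t$, all derivatives of $m$ are bounded, $m_t = O(k^{-1})$, and $m \sim I + \sum_{j \geq 1}m_j(t)k^{-j}$. Each $m_j$ decreases rapidly as $t \to \infty$, and so do its derivatives.

\smallskip
{\it Proof of Claim 2.}
Since $J\psi^{-1} = \psi^TJ$, we have $w = \gamma\,(\psi\check v)(\psi\check v)^TJ$ in $\C_+$. If $t = n\tau + s$ with $0 \leq s < \tau$, then $\psi(t)\check v = \lambda^{-n}\psi(s)\check v$. By Claim 1 and Lemma \ref{asymplemma}$(ii)$, for every $N$,
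$$|w(t,k)| \leq C_N(1 + |k|)^{-N}|\im k|^Ne^{-2\kappa n|\im k|} \leq C_N'(1 + |k|)^{-N}(1+t)^{-N}.$$
The $t$-derivatives of $w$ obey the same bounds, because $w_t = L^bw - wL^b$. The $k$-derivatives of $\psi$ grow at most polynomially for $|\im\zeta| \leq 1$. So $w$ is a smooth function of $t$ with values in the Schwartz class on $\C$.

The operator
$$(\mathcal{C}f)(k) = \frac{1}{\pi}\int_\C \frac{f(k')}{k - k'}\,dA(k')$$
inverts $\dbar$ and maps $L^1 \cap L^\infty$ boundedly into the space $C_b$ of bounded continuous functions. Choose $T$ so that $f \mapsto \mathcal{C}(fw)$ has norm at most $1/4$ on $C_b$ for $t \geq T$. Then $m = I + \mathcal{C}(mw)$ has a unique solution, and $|m - I| \leq 1/3$. Uniqueness gives $m = m^\#$.

Since $\mathcal{C}$ commutes with translations, the map $(t,h) \mapsto m(t,\cdot + h)$ is smooth with values in $C_b$. Hence the derivatives of $m$ are bounded, and $mw$ is a smooth function of $t$ with values in the Schwartz class. This gives $m_t = O(k^{-1})$ and the expansion, with $m_j = \frac1\pi\int k^{j-1}mw\,dA$. The $t$-derivatives of $m$ are bounded uniformly for $t \geq T$, so the $m_j$ decay as claimed. Finally, $\det m$ is entire because $\tr w = 0$, and it tends to $1$ at infinity.
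\proofendcontinue

\noindent
{\bf Claim 3.} The function $\Phi = m\psi$ satisfies $\Phi_t = L[g_0,g_1]\Phi$ for certain smooth functions $g_0, g_1$ on $[T,\infty)$. The differences $g_j - g_j^b$ and their derivatives decrease rapidly as $t \to \infty$.

\smallskip
{\it Proof of Claim 3.}
We have $\dbar\Phi = \Phi w_0$, and $w_0$ does not depend on $t$. Hence
$$L := \Phi_t\Phi^{-1} = mL^bm^{-1} + m_tm^{-1}$$
is entire. By Liouville's theorem, $L$ is the polynomial part of $mL^bm^{-1}$. So $L - L^b$ has degree at most one in $k$. Its coefficients are polynomials in the entries of $m_1$ and $m_2$ with periodic coefficients and no constant term, so they decrease rapidly along with their derivatives.

Since $\tr L = 0$ and $L = L^\#$, the off-diagonal entries of $L$ are as in (\ref{Ldef}) for some $g_0, g_1$. For the same reason, $L_{22} = -L_{11} = i(2k^2 + \beta_1k + \beta_0)$ with $\beta_0, \beta_1$ real. Thus
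$$\det L = 4k^4 + 4\beta_1k^3 + (\beta_1^2 + 4\beta_0 - 4|g_0|^2)k^2 + O(k).$$
On the other hand, $m_t = O(k^{-1})$ gives $\det L = \det L^b + O(k) = 4k^4 + O(k)$. Therefore $\beta_1 = 0$ and $\beta_0 = |g_0|^2$.
\proofendcontinue

\noindent
{\bf Claim 4.} The function $Q = \Phi\langle\tilde Q\rangle$ and the pair $\{g_0,g_1\}$ satisfy the hypotheses of Proposition \ref{reconstruction} on $[T,\infty)$.

\smallskip
{\it Proof of Claim 4.}
Let $\tilde v = (\tilde Q,1)^T$ and $\varphi = \Phi\tilde v$, so that $Q = \varphi_1/\varphi_2$. On $\R$, the quantity $[\varphi] = 1 - |\tilde Q|^2$ is bounded below by a positive constant. Hence $|Q| < 1$ there, and $|\varphi_2|$ is bounded below. Claims 1 and 2 now give $Q \in \mathcal{A}$, and Claim 3 gives (\ref{riccati}).

It remains to show that $Q(t,\cdot) \in \mathcal{H}^2$. Since $\check v^TJ\tilde v = \det(\check v,\tilde v) = 1 - \check Q\tilde Q$, we have in $\C_+$
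$$\det(\dbar\varphi,\varphi) = \det(w_0\tilde v + \dbar\tilde v,\tilde v) = \gamma(1 - \check Q\tilde Q)^2 + \dbar\tilde Q = 0.$$
As $\varphi$ never vanishes, $Q(t,\cdot)$ is meromorphic in $\C_+$. Its poles are the zeros of $\varphi_2$. Near such a zero we have $\varphi_2 = \varphi_1/Q$ with $\varphi_1 \neq 0$, so each zero has positive index.

Fix $t \geq T$. Let $\Gamma_n$ be the boundary of $\C_+ \cap \{|k| < R_n\}$, and let $Y(s,k) = \psi(s,k)\tilde v(k)$. For large $n$,
$$|Y_1(s,k)| < |Y_2(s,k)|, \qquad 0 \leq s \leq t, \quad k \in \Gamma_n.$$
On the real segment this follows from $[Y] = [\tilde v] > 0$, and on the semicircle from Claim 1$(ii)$. Since $Y_2(0,\cdot) = 1$, a homotopy in $s$ shows that $Y_2(t,\cdot)$ has winding number zero along $\Gamma_n$. Moreover, $\varphi = mY$ at time $t$, so $|\varphi_2 - Y_2| \leq |Y|/3 < |Y_2|$ on $\Gamma_n$. Thus $\varphi_2$ also has winding number zero, and it has no zeros in $\C_+$.

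Finally, $kQ$ is bounded on the contours $\Gamma_n$, uniformly in $n$. By the maximum principle it is bounded in $\C_+$. Since $Q(t,\cdot)$ is continuous on $\bar\C_+$, it belongs to $\mathcal{H}^2$.
\proofendcontinue

We now apply Proposition \ref{reconstruction} to $Q(t+T,k)$. It gives a solution $u \in C^\infty([0,\infty);\mathcal{S})$ with boundary values $g_0(t+T)$ and $g_1(t+T)$. Since $T$ is a multiple of $\tau$, Claim 3 shows that (\ref{rate}) holds for every $p$.

To bound the $L^1$ norm, we use the identities
$$\frac{d}{dt}\int_0^\infty|u|^2dx = 2\im(\bar uu_x)\big|_{x=0}, \qquad \frac{d}{dt}\int_0^\infty(|u_x|^2 + |u|^4)dx = -2\re(\bar u_xu_t)\big|_{x=0}.$$
The right-hand sides are bounded by Claim 3, so $\|u\|_{L^2} + \|u_x\|_{L^2} = O(t^{1/2})$. Also $\frac{d}{dt}\|xu\|_{L^2}^2 = 4\im\int_0^\infty x\bar uu_x\,dx$, which gives $\|xu\|_{L^2} = O(t^{3/2})$. Therefore
$$\|u\|_{L^1} \leq t^{1/2}\|u\|_{L^2} + t^{-1/2}\|xu\|_{L^2} = O(t).$$

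If (B3) holds, we take $\gamma = 0$, $m = I$, and $T = 0$. Then $g_j = g_j^b$. The Weyl function $\psi\langle Q^b\rangle$ is $\tau$-periodic, and hence so is $u$. By the proof of $(a)$, any solution which satisfies (\ref{exact}) with $t_0 = 0$ has Weyl function $Q^b$ at $t = 0$. By (\ref{evolution}) and Lemma \ref{volterralemma}, it coincides with $u$.
\proofend

\section{Proof of Theorem \ref{exactth}}\label{proof2sec}
Let $\{c_n\} \in \mathcal{M}$. The function (\ref{Fsum}) is $\tau$-periodic and satisfies $F_t = -iF_{yy}$. By Lemma \ref{marchenkolemma}, (\ref{uformula}) is a $\tau$-periodic solution, so its boundary values form an admissible pair.

\subsection{Injectivity}
By Theorem \ref{mainth}, the pair determines $u$, and hence the kernel $K$ in (\ref{jost}). At $y = t = 0$, the first equation in (\ref{marchenko}) reads
$$\overline{K_1(x,0)} = F(x,0) + \int_0^\infty K_2(x,z)F(x+z,0)\,dz.$$
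This is a Volterra equation for $F(\cdot,0)$ with a rapidly decreasing kernel. It determines $F(\cdot,0)$, and therefore the $c_n$.

\subsection{Surjectivity}
Suppose that (B1) and (B3) hold. The solution of Theorem \ref{mainth} was obtained from Lemma \ref{marchenkolemma} with
$$F(y,t) = \frac1\pi\int_\R r(t,k)e^{2iky}\,dk,$$
where $r$ is defined by (\ref{abr}) for $Q = \psi\langle Q^b\rangle$. We know that $\|H_{0,t}\| < 1$. It therefore suffices to show that $F$ has the form (\ref{Fsum}), and that the coefficients are given by (\ref{cndef}) and decrease rapidly.

We first locate the poles, following \cite{L}. By (B1), Lemma \ref{reallemma}$(i)$, and the symmetry $G(k) = \overline{G(\bar k)}$, all zeros of $G$ have even order. So $\lambda$ is entire. Since $\lambda e^{-i\zeta} \to 1$ on the circles $|k| = R_n$, we have $\lambda = e^{i\zeta}$. By (\ref{QQd}), $P^b = \check Q/d$. This function has no real poles, because $d = 1 - |Q^b|^2 > 0$ on $\R$. Its poles in $\C_+$ are simple and lie among the points $k_n = i\sqrt{n\omega}/2$. By Lemma \ref{asymplemma}, $P^b$ has an asymptotic expansion in powers of $1/k$ in $\mathcal{U}_{1/4}$. Integrating over the curves $|\zeta + n\pi| = 1/2$ around the $k_n$, we see that its residues decrease rapidly. Since $a_0(k_n) \to 1$, so do the $c_n$.

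Let $Y = \psi v$ and $\check Y = \psi\check v$. The function $Y_2e^{-2ik^2t}$ has no zeros in $\bar\C_+$, by the proof of Claim 4. It equals $1 + O(k^{-1})$ on the contours $\Gamma_n$, and hence in $\bar\C_+$. So its logarithm lies in $\mathcal{H}^2$. On $\R$, the identity $[Y] = [v]$ reads $|Y_2|^2(1 - |Q|^2) = 1 - |Q^b|^2$. An element of $\mathcal{H}^2$ is determined by its real part on $\R$, so the functions in (\ref{abr}) are
$$a = a_0Y_2e^{-2ik^2t}, \qquad b = a_0Y_1e^{-2ik^2t}.$$
On $\R$ we have $\bar a_0 = 1/(a_0d)$ and $\bar Y_1 = \check Y_2 = \psi_{21}d + \check QY_2$. Hence
$$r = \frac{e^{4ik^2t}\,\check Y_2}{a_0^2\,d\,Y_2} = \frac{e^{4ik^2t}}{a_0^2}\bigg(P^b + \frac{\psi_{21}}{Y_2}\bigg).$$
Both expressions are meromorphic in $\C_+$. The first is $O(k^{-1})$ on the semicircles $|k| = R_n$, by Lemma \ref{asymplemma}. The second shows that the only poles are those of $P^b$, and that the residue at $k_n$ is $c_ne^{-in\omega t}/(2i)$. Jordan's lemma and the residue theorem give (\ref{Fsum}) for $y > 0$.
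\proofend

\section{Proof of Theorem \ref{expth}}\label{proof3sec}
Let $\tau = 2\pi/|\omega|$, or $\tau = 1$ if $\omega = 0$. Then $\psi = e^{i\omega t\sigma_3/2}e^{tL_0}$, where
$$L_0 = \begin{pmatrix} -iW & 2\alpha k + ic \\ 2\alpha k - i\bar c & iW \end{pmatrix}, \qquad W = 2k^2 + \alpha^2 + \frac\omega2.$$
As in \cite{Ladm}, the eigenvalues of $L_0$ are $\pm i\Omega$, where
$$\Omega^2 = 4k^4 + 2\omega k^2 + 4\alpha\im(c)\,k + \Big(\frac\omega2 + \alpha^2\Big)^2 - |c|^2$$
and $\Omega = 2k^2 + O(1)$ at infinity. Thus
$$Q^b = \frac{2\alpha k + ic}{i(W + \Omega)}, \qquad |\lambda| = e^{-\tau\im\Omega}.$$
For real $k$, we have $|2\alpha k + ic|^2 = W^2 - \Omega^2$. So, on the real line,
\begin{align}\label{modulus}
|Q^b| = 1 \quad \text{where } \Omega^2 < 0, \qquad |Q^b|^2 = \frac{W - \Omega}{W + \Omega} \quad \text{where } \Omega^2 > 0.
\end{align}
By Theorem \ref{mainth}, we have to decide when (B1) and (B2) hold.

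\subsection{The case when $\Omega$ is a polynomial}
In this case $\Omega = 2k^2 + \omega/2$, the number $c$ is real, and $c^2 = \alpha^2(\omega + \alpha^2)$. Hence
$$Q^b = \frac{-i\alpha^2}{2\alpha k - ic}.$$
Condition (B1) holds if and only if $c \leq -\alpha^2$, that is, $c < 0$ and $\omega \geq 0$. If $\omega = 0$, then $|Q^b(0)| = 1$ and $0 \in \bar D_1$, so (B2) fails. If $\omega > 0$, then (B3) holds. This gives (\ref{family1}), the family whose solutions were found in \cite{L}.

\subsection{The case when $\Omega$ is not a polynomial}
Suppose that (B1) and (B2) hold. Then $\Omega$ is analytic in $\C_+$. A nonreal zero of $\Omega^2$ and its conjugate would both be double, and $\Omega$ would be a polynomial. So all four zeros are real, say $s_1 \leq s_2 \leq s_3 \leq s_4$, and $\Omega = 2\prod_j(k - s_j)^{1/2}$ with principal branches.

If $s_3 < s_4$, then $\im\Omega > 0$ and $|Q^b| = 1$ on $(s_3,s_4)$, contrary to (B2). Hence $s_3 = s_4 =: \beta$, and $s_1 < s_2$ because $\Omega$ is not a polynomial. If $s_2 = \beta$, then $|Q^b(\beta)| = 1$, and $\Omega$ behaves like a positive multiple of $(k - \beta)^{3/2}$ near $\beta$. Then $\beta \in \bar D_1$, again contrary to (B2). So $s_2 < \beta$, and $\Omega$ is real near $\beta$ and changes sign there.

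By (\ref{modulus}) and (B1), $W$ has the same sign as $\Omega$ on both sides of $\beta$. Thus $W(\beta) = 0$, and consequently $2\alpha\beta + ic = 0$. That is,
\begin{align}\label{planewave}
\omega = -2\alpha^2 - 4\beta^2, \qquad c = 2i\alpha\beta, \qquad \Omega = 2(k - \beta)\sqrt{(k+\beta)^2 - \alpha^2}.
\end{align}
The inequality $s_2 < \beta$ becomes $2\beta > \alpha$. This is (\ref{family2}).

Conversely, suppose that (\ref{planewave}) holds with $2\beta > \alpha$. Parametrize $\C_+$ by $k + \beta = \alpha\cosh(\mu + i\nu)$, where $\mu > 0$ and $0 < \nu < \pi$. Then $Q^b = -ie^{-\mu - i\nu}$. So (B1) holds, and $E = [-\beta-\alpha,-\beta+\alpha]$ is the set where $\mu = 0$. Furthermore,
$$\im\Omega = 2\alpha\sin\nu\,(\alpha\cosh2\mu\cos\nu - 2\beta\cosh\mu).$$
This is negative for all $\nu \in (0,\pi)$ when $\mu$ is small. Hence $E \cap \bar D_1 = \emptyset$, and (B2) holds.
\proofend

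\section{New exact solutions}
The $n$th term of (\ref{Fsum}) contributes to $H_{0,t}$ an operator of rank one and norm $|c_n|/(2\sqrt{n\omega})$. So $\mathcal{M}$ contains every rapidly decreasing sequence such that
$$\sum_{n=1}^\infty \frac{|c_n|}{2\sqrt{n\omega}} < 1.$$
By (\ref{cndef}), the solutions constructed in \cite{L} correspond to sequences with finitely many nonzero terms. For instance, the single term $c_1 = -2\sqrt\omega\,e^{-s}$ with $s > 0$ gives
$$u(x,t) = \frac{\sqrt\omega\,e^{i\omega t}}{\sinh(\sqrt\omega\,x + s)},$$
whose boundary values run through the family (\ref{family1}).

\subsection{Example}
Let $\omega = 1$ and $c_n = 2^{-n}\sqrt n$. Then $\|H_{x,t}\| \leq e^{-x}/2$, so the Neumann series for (\ref{uformula}) converges in the whole quarter plane. Its sum is a $2\pi$-periodic solution of (\ref{nls}). By (\ref{cndef}), the function $P^b$ of its boundary values has a pole at $i\sqrt n/2$ for every $n \geq 1$. Thus there are admissible pairs which violate the finiteness assumption of \cite{L}.

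\end{document}
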